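# COMPLEX LINES THROUGH TWO POINTS AND HOLOMORPHIC EXTENSION FROM GENERIC BOUNDARIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $D\subset\mathbb C^2$ be a bounded domain with smooth boundary and let $f$ be a continuous function on $bD$ which extends holomorphically along every complex line passing through one of two given points. Globevnik conjectured that for a generic $D$ the function $f$ extends holomorphically through $D$. We prove this conjecture, for all pairs of points at once and with no convexity assumption. For a generic domain in $\mathbb C^n$ we determine all sets of points with this testing property. We also prove a version for convex domains with real-analytic boundary. Finally, arbitrarily close to every strongly convex domain, the ball included, we find domains where the test with two interior points fails for a real-analytic function.

## 1. Introduction

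Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded domain with smooth ($C^\infty$) boundary and let $f\in C(bD)$. We say that $f$ extends along a complex line $L$ if $f|(L\cap bD)$ has a continuous extension to $L\cap\overline D$ which is holomorphic on $L\cap D$. We say that $f$ *extends along* $\mathcal L(a)$ if it extends along every complex line through $a$ that is transversal to $bD$. The point $a$ may lie at infinity, in which case the lines are parallel. Call $V\subset\mathbb{CP}^n$ a *test set* for $D$ if every $f\in C(bD)$ which extends along $\mathcal L(a)$ for all $a\in V$ extends holomorphically through $D$. How small can a test set be?

Stout [S] proved that the family of all lines suffices, and Agranovsky and Semenov [AS] that an open set of points does. Finite sets are well understood for the ball. Two interior points suffice for real-analytic functions (Agranovsky [A1]) and, in $\mathbb C^2$, for smooth functions, but not for functions of class $C^k$ (Globevnik [G2]). For continuous functions, $n+1$ affinely independent interior points suffice [A2, B, G3].

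These results depend on the symmetry of the ball. For instance, [G2] reduces the problem to testing analyticity on circles, where Tumanov's method [T] applies. In the plane, Globevnik [G1] had earlier passed from circles to translates of a symmetric real-analytic curve. In [G2, Section 10] he asked what happens when the ball is replaced by a general domain, and conjectured that *for a generic smoothly bounded domain in $\mathbb C^2$, two points form a test set.*

The closest earlier results are due to Lawrence. He proved that the lines parallel to the coordinate axes suffice for certain perturbations of the ball [L1] and, even for $L^p$ functions, for a large class of strictly convex domains with real-analytic boundary [L2]. Kytmanov and Myslivets [KM] studied finite sets in domains with circular symmetry. Dinh [D] used non-analyticity of the boundary to obtain positive results for much larger families of lines, of real codimension one.

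Here we prove Globevnik's conjecture and its analogue in every dimension. We also show that "generic" cannot be improved to "open and dense".

## 2. The main results

Let $\mathcal D$ be the space of bounded domains in $\mathbb C^n$ with smooth boundary. A neighbourhood of $D$ consists of the domains bounded by $C^\infty$-small normal graphs over $bD$. This is a Baire space, so its residual subsets are dense.

**Theorem 2.1.** *There is a residual set $\mathcal G\subset\mathcal D$ such that for every $D\in\mathcal G$, a set $V\subset\mathbb{CP}^n$ is a test set for $D$ if and only if it is not contained in a projective subspace of complex codimension two. In particular, if $n=2$ then every pair of distinct points is a test set for $D$.*

The theorem will follow from a local statement, a boundary version of Hartogs' theorem on separate analyticity. A vector field $X$ of type $(1,0)$ is transversal to $bD$ at $p$ if $X\rho(p)\ne0$ for a defining function $\rho$.

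**Theorem 2.2.** *The set $\mathcal G$ can be chosen so that the following holds for all $D\in\mathcal G$ and $p\in bD$. Let $X_1,\dots,X_k$ be real-analytic vector fields of type $(1,0)$ in a neighbourhood $U$ of $p$, transversal to $bD$ at $p$, which together with their iterated brackets span $T_p^{1,0}\mathbb C^n$. Let $F_j\in C(U\cap\overline D)$ satisfy $\overline X_jF_j=0$ on $U\cap D$ in the sense of distributions. If all $F_j$ have the same restriction $f$ to $U\cap bD$, then $f$ is a CR function near $p$.*

Thus, locally, two families of lines can suffice in any dimension. An example is given by the integral curves of $\partial_1$ and of $\partial_2+z_1\partial_3+\dots+z_1^{n-2}\partial_n$.

**Corollary 2.3.** *Let $D\in\mathcal G$ be convex and let $a,b\in D$, $a\neq b$. Every $f\in C^\infty(bD)$ which extends along $\mathcal L(a)$ and $\mathcal L(b)$ extends holomorphically through $D$.*

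The conclusion of Theorem 2.2 fails on every real-analytic boundary, since there each real-analytic function extends locally along transversal lines. The global statement nevertheless has a real-analytic version. It is part (a) of our last theorem, where strongly convex means that all principal curvatures are positive.

**Theorem 2.4.** *Let $D\in\mathcal D$ be strongly convex and let $a_1,\dots,a_n\in D$ be affinely independent. Every neighbourhood of $D$ contains a family $D_\eta$, $\eta\in\mathcal U$, of strongly convex domains with real-analytic boundary which contain the points $a_j$, where $\mathcal U$ is a ball in a Banach space, with the following properties.*

*(a) For $\eta$ in a residual subset of $\mathcal U$, $\{a_1,\dots,a_n\}$ is a test set for $D_\eta$.*

*(b) For $\eta$ in a dense subset of $\mathcal U$, some real-analytic function on $bD_\eta$ extends along $\mathcal L(a_1)$ and $\mathcal L(a_n)$ but not through $D_\eta$.*

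*(c) For $\eta$ in a dense subset of $\mathcal U$ and every $k\in\mathbb N$, some function in $C^k(bD_\eta)$ extends along $\mathcal L(a_1),\dots,\mathcal L(a_n)$ but not through $D_\eta$.*

The family is described in Section 8. By (b), the two-point theorems of [A1] and [G2] fail for arbitrarily small perturbations of the ball.

We shall use two classical theorems. *Bochner's theorem* [K, Chapter 2] says that a continuous CR function on the connected smooth boundary of a bounded domain in $\mathbb C^n$, $n\ge2$, extends holomorphically through the domain. *Forelli's theorem* [R, 4.4.5] says that a smooth function on a ball which is holomorphic on each complex line through the centre is holomorphic.

## 3. From the ball to general domains

We first explain the idea. The extensions $F_1,F_2$ of $f$ along two families of lines agree on $bD$. Write $bD$ locally as a graph, and suppose that it is obtained from a smooth graph by adding a ripple of frequency $\tau$ and very small height $\varepsilon$. On the smooth graph, both $F_j$ are almost orthogonal to $e^{i\tau x_1}$ for a suitable coordinate $x_1$. Now expand the equation $F_1-F_2=0$ in powers of $\varepsilon$ and integrate it against $e^{im\tau x_1}$. The first term that survives is the $m$-th normal derivative of $F_1-F_2$, so this derivative is small. By Baire's theorem, on a generic boundary all these derivatives vanish. The use of small perturbations to destroy solutions goes back to Nirenberg [N] and Jacobowitz and Treves [JT].

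In the real-analytic case we argue differently. As in [G1], we use conformal maps to replace general curves by circles. We adjust the high Fourier coefficients of these maps so that a prescribed function extends meromorphically into each section of the domain. This is a version with parameters of the approximation of plane domains by quadrature domains [Gu], and it gives the counterexamples. Each counterexample then yields integral identities on all nearby domains, and these identities show that most nearby domains have no counterexample.

## 4. Traces on graphs

Fix unitary affine coordinates $z_1,\dots,z_n$. Write $z_n=x_1+iy$ and let $x_2,\dots,x_{2n-1}$ be the real and imaginary parts of the other coordinates. Fix $r>0$ and $A\ge1$, and put $B=\{|x|<r\}$, $Q=B\times(-2r,2r)$. Consider the vector fields on $Q$ with smooth complex coefficients of the form
$$Y=\partial_y+b\cdot\partial_x,\qquad b_1\equiv-i,\qquad |\partial^\alpha b|\le A^{|\alpha|+1}\alpha!\ \text{ for all }\alpha. \tag{4.1}$$
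Let $\mathcal P$ be the open convex set of real $\phi\in C^\infty(\overline B)$ with $|\phi|<r$ and $|\nabla\phi|<1/(2A)$ on $\overline B$. A *solution above* $\phi\in\mathcal P$ is a continuous function $F$ on $Q\cap\{y\ge\phi(x)\}$ such that $|F|\le1$ and $YF=0$ on $\{y>\phi(x)\}$ for some $Y$ as in (4.1). **No constant in Sections 4 and 5 depends on $F$ or $Y$.**

In the variables $x$ and $t=y-\phi(x)$ the equation becomes
$$\partial_tF+c\cdot\partial_xF=0,\qquad c=\frac b{1-b\cdot\nabla\phi},\qquad\text{where }|b\cdot\nabla\phi|\le\tfrac12 .$$
Put $\Lambda g=\partial_tg+\operatorname{div}_x(cg)$. If $g(x,t)$ is smooth and vanishes for $x$ outside a compact subset of $B$, then
$$\frac d{dt}\int F(x,\phi(x)+t)\,g\,dx=\int F(x,\phi(x)+t)\,\Lambda g\,dx\qquad(0\le t<r). \tag{4.2}$$
Indeed, this holds on $(0,r)$ in the sense of distributions, and both integrals are continuous on $[0,r)$. By iterating (4.2) we can define, for $\chi\in C_c^\infty(B)$,
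$$T^m_\phi F(\chi)=\frac{d^m}{dt^m}\Big|_{t=0}\int F(x,\phi(x)+t)\chi(x)\,dx=\int F(x,\phi(x))\,(\Lambda^m\chi)(x,0)\,dx. \tag{4.3}$$
This distribution is the trace of $\partial_y^mF$ on the graph of $\phi$. It satisfies
$$|T^m_\phi F(\chi)|\le C\|\chi\|_{C^m}, \tag{4.4}$$
where $C$ depends only on $r,A,m$ and on a bound for $\|\phi\|_{C^{m+1}}$.

**Proposition 4.1.** *Let $\phi,\phi_0\in\mathcal P$ and $\psi=\phi_0-\phi\ge0$. If $F$ is a solution above $\phi$, then*
$$\frac d{ds}T^m_{\phi_0-s\psi}F(\chi)=-T^{m+1}_{\phi_0-s\psi}F(\psi\chi)\qquad(0\le s\le1).$$

**Proof.** Put $I_\chi(s,t)=\int F(x,\phi_0-s\psi+t)\chi\,dx$. The identity $\partial_sI_\chi=-\partial_tI_{\psi\chi}$ holds for every smooth function $F$. By approximation it holds in the sense of distributions for every continuous $F$. By (4.2) all $t$-derivatives of $I_\chi$ and $I_{\psi\chi}$ are continuous on $[0,1]\times[0,r)$. So we may differentiate the identity $m$ times in $t$, integrate in $s$ and put $t=0$. ∎

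**Proposition 4.2.** *Given $\phi\in\mathcal P$, $\chi\in C_c^\infty(B)$ and integers $m\geq 0$, $N\ge1$, there is a $C$ such that every solution $F$ above $\phi$ satisfies*
$$|T^m_\phi F(\chi e^{i\tau x_1})|\le C\tau^{-N}\qquad(\tau\ge1).$$

**Proof.** At $t=0$ we have $\Lambda^m(\chi e^{i\tau x_1})=e^{i\tau x_1}\sum_{j\le m}\tau^j\chi_j$, where the $\chi_j$ stay in a bounded subset of $C_c^\infty(B)$ as $Y$ varies. So it is enough to treat $m=0$, uniformly for $\chi$ in such a subset.

Solving recursively for the coefficients, we find polynomials $Z(x,t)$ and $g(x,t)$ in $t$ of degree at most $N$ such that
$$Z(x,0)=x_1,\quad g(x,0)=\chi(x),\quad(\partial_t+c\cdot\partial_x)Z=O(t^N),\quad\Lambda g=O(t^N).$$
Here $g(\cdot,t)$ is supported in $\operatorname{supp}\chi$, and all bounds are uniform by (4.1). At $t=0$,
$$\operatorname{Im}\partial_tZ=\operatorname{Re}\frac1{1-b\cdot\nabla\phi}\ge\frac23 .$$
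Hence $\operatorname{Im}Z\ge t/2$ on a fixed interval $[0,t_0]$, $t_0<r$, and there $|\Lambda(ge^{i\tau Z})|\le C\tau t^Ne^{-\tau t/2}$. Apply (4.2) to $ge^{i\tau Z}$ and integrate over $[0,t_0]$. This gives $|T^0_\phi F(\chi e^{i\tau x_1})|\le C(e^{-\tau t_0/2}+\tau^{-N})$. ∎

## 5. Adding a ripple

Given $m\ge1$, $\chi\in C_c^\infty(B)$ and $\delta>0$, let $\mathcal W(m,\chi,\delta)$ be the set of $\phi\in\mathcal P$ such that
$$|T^m_\phi F_1(\chi)-T^m_\phi F_2(\chi)|\le\delta$$
whenever $F_1,F_2$ are solutions above $\phi$ which agree on the graph of $\phi$. The two solutions may belong to different vector fields.

**Proposition 5.1.** *Let $\phi_0\in\mathcal P$ and let $K\ge m+3$ be an integer. For all large $\tau$, the function $\phi_0-\tau^{-K}(2+\cos\tau x_1)$ is an interior point of $\mathcal W(m,\chi,\delta)$.*

**Proof.** Put $\varepsilon=\tau^{-K}$ and $\psi_0=\varepsilon(2+\cos\tau x_1)$. Let $\phi=\phi_0-\psi$, where $\psi$ is any smooth real function with $\|\psi-\psi_0\|_{C^{m+2}}<\varepsilon^{m+1}$. For large $\tau$ we have $\phi\in\mathcal P$, $\psi>0$ and
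$$\|\psi\|_{C^j}\le C\varepsilon\tau^j\qquad(j\le m+2). \tag{5.1}$$
In particular, the functions $\phi_0-s\psi$, $0\le s\le1$, are bounded in $C^{m+2}$ independently of $\tau$.

Let $F_1,F_2$ be solutions above $\phi$ which agree on its graph, and write $T^ku$ for $T^kF_1-T^kF_2$. The function
$$J(s)=T^0_{\phi_0-s\psi}u(\chi e^{im\tau x_1})$$
vanishes at $s=1$. Taylor's formula, Proposition 4.1, (4.4) and (5.1) give
$$\sum_{k=0}^m\frac{(-1)^k}{k!}\,T^k_{\phi_0}u(\psi^k\chi e^{im\tau x_1})=O(\varepsilon^{m+1}\tau^{m+1}). \tag{5.2}$$
By (4.4), replacing $\psi$ by $\psi_0$ changes the left side by $O(\varepsilon^{m+1}\tau^m)$.

The function $(2+\cos\tau x_1)^ke^{im\tau x_1}$ is a linear combination of the functions $e^{ij\tau x_1}$ with $m-k\le j\le m+k$. The frequency $j=0$ occurs only for $k=m$, and its coefficient is $2^{-m}$. To all other terms apply Proposition 4.2 on the fixed graph $\phi_0$, with $N=Km+1$. After division by $\varepsilon^m$, (5.2) gives
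$$|T^m_{\phi_0}u(\chi)|\le C(\tau^{-1}+\varepsilon\tau^{m+1}).$$
Proposition 4.1 and (4.4) also give
$$|T^m_\phi u(\chi)-T^m_{\phi_0}u(\chi)|\le C\|\psi\chi\|_{C^{m+1}}\le C\varepsilon\tau^{m+1}.$$
Hence $|T^m_\phi u(\chi)|\le C/\tau$, with $C$ independent of $\tau,\psi,F_1,F_2$. This is less than $\delta$ for large $\tau$. ∎

## 6. The set $\mathcal G$ and the proof of Theorem 2.2

Let the coordinate system run through a countable dense set of unitary affine systems, let $r$ be rational and let $A$ be an integer. For each such choice, let $\mathcal D_Q$ be the set of domains $D$ such that $bD\cap\overline Q$ is the graph of a function $\phi_D\in\mathcal P$, with $D$ lying above the graph. The set $\mathcal D_Q$ is open and the map $D\mapsto\phi_D$ is continuous.

The set
$$\{D\in\mathcal D_Q:\ \phi_D\notin\mathcal W(m,\chi,\delta)\} \tag{6.1}$$
is nowhere dense. To see this, take $D\in\mathcal D_Q$, add the ripple of Proposition 5.1 to its boundary and cut the ripple off just outside $\overline B$. If $K>k$, this perturbation tends to zero in $C^k$ as $\tau\to\infty$. So every neighbourhood of $D$ contains a nonempty open set which misses (6.1).

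Consider also the condition
$$\text{the Gauss curvature }\kappa\text{ of }bD\text{ has no zero of infinite order.} \tag{6.2}$$
It is open, by compactness. It holds for every real-analytic boundary, since each compact hypersurface has a point where $\kappa\ne0$. So it is also dense.

Let $\mathcal G$ consist of the domains which satisfy (6.2) and lie in none of the sets (6.1), where $m$ and $1/\delta$ run through the positive integers and $\chi$ runs through a countable dense subset of $C_c^\infty(B)$. Then $\mathcal G$ is residual.

Now assume the hypotheses of Theorem 2.2. After shrinking $U$ and rescaling we have $|F_j|\le1$. Take coordinates centred at $p$ whose positive $y$-axis is the inner normal. By transversality, the fields $Y_j=\overline X_j/(\overline X_jy)$ are real-analytic near $p$. They annihilate $z_n=x_1+iy$, so their coefficient $b_1$ equals $-i$. By the Cauchy estimates they satisfy (4.1) near $p$, with one constant $A$ for all nearby coordinate systems. We can therefore choose $r$ and a system from our countable set so that $p\in Q\subset U$, $D\in\mathcal D_Q$, and the $F_j$ are solutions above $\phi=\phi_D$. By the definition of $\mathcal G$,
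$$T^m_\phi F_1=T^m_\phi F_j\qquad(m\ge0,\ 1\le j\le k). \tag{6.3}$$
The assumption on brackets has not been used so far.

By (4.2), each $F_j$ is a smooth function of $t\in[0,r)$ with values in the distributions on $B$. Call such a function *flat* if all its $t$-derivatives, including that of order zero, vanish at $t=0$. Differential operators with smooth coefficients preserve flatness. By (6.3), $F_1-F_j$ is flat, and hence so is $\overline X_jF_1=\overline X_j(F_1-F_j)$.

The smooth vector fields $Y$ for which $YF_1$ is flat are closed under sums, brackets and multiplication by smooth functions. So near $p$ they include all fields of type $(0,1)$. If such a field $\overline L$ satisfies $\overline Lt=0$, then $\overline Lf=(\overline LF_1)|_{t=0}=0$. Thus $f$ is a CR function near $p$. ∎

## 7. Extensions along lines and the proof of Theorem 2.1

**Proposition 7.1.** *Let $f\in C(bD)$ extend along $\mathcal L(a)$. Let $p\in bD\setminus\{a\}$, and suppose that the line through $a$ and $p$ is transversal to $bD$ at $p$. Then near $p$ the function $f$ has a continuous extension to $\overline D$ which is holomorphic on the lines through $a$.*

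**Proof.** Choose holomorphic coordinates $(\zeta,\lambda)$ near $p$ in which the lines are $\lambda=\mathrm{const}$. The local sections of $D$ are Jordan domains $\Omega_\lambda$, cut from a small disc by arcs $\gamma_\lambda\subset bD$ which depend smoothly on $\lambda$. Apply Sard's theorem to the projection of $bD$ from $a$. It shows that for a dense set of $\lambda$ the line is transversal to $bD$ everywhere. For these $\lambda$ we have holomorphic functions $F_\lambda$ on $\Omega_\lambda$, bounded by $\max|f|$, with boundary values $f$ on $\gamma_\lambda$.

The arcs have uniformly bounded curvature. So, for $\zeta'\in\gamma_\lambda$ near $p$ and fixed $\epsilon>0$, the harmonic measure at $\zeta$ of the part of $b\Omega_\lambda$ at distance more than $\epsilon$ from $\zeta'$ tends to zero with $|\zeta-\zeta'|$, uniformly in $\lambda$ and $\zeta'$. It follows that
$$|F_\lambda(\zeta)-f(\zeta',\lambda)|\le\omega(|\zeta-\zeta'|),$$
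where $\omega(0+)=0$ and $\omega$ does not depend on $\lambda$. If $\lambda_j\to\lambda$, every normal limit of $F_{\lambda_j}$ satisfies the same estimate, and so is determined by its boundary values. This defines $F_\lambda$ for all $\lambda$. The same argument shows that $F_\lambda(\zeta)$ is jointly continuous. ∎

If $D$ is convex and $a\in D$, the extensions along the lines through $a$ define a function $F_a$ on $\overline D\setminus\{a\}$. It is continuous, by Proposition 7.1 and the Cauchy formula. It is smooth if $f$ is, because it solves the Dirichlet problem on a smooth family of plane domains.

**Proposition 7.2.** *Suppose that $f\in C(bD)$ is CR outside a closed set which is covered by countably many smooth hypersurfaces of $bD$. Then $f$ is CR on $bD$.*

**Proof.** Let $Z$ be the smallest closed set outside which $f$ is CR, and suppose that $Z\ne\emptyset$. By Baire's theorem, near one of its points $Z$ lies in a single hypersurface $\{s=0\}$, $ds\neq 0$. Let $\chi$ be a test function supported near this point and let $\vartheta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. For a tangential field $\overline L$ of type $(0,1)$,
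$$\langle\overline Lf,\chi\rangle=\langle\overline Lf,\vartheta(s/\epsilon)\chi\rangle=-\int f\chi\,(\overline Ls)\,\epsilon^{-1}\vartheta'(s/\epsilon)+O(\epsilon).$$
The right side tends to zero with $\epsilon$, since $f$ is continuous and $\int\vartheta'=0$. So $f$ is CR near a point of $Z$, a contradiction. ∎

**Proof of Theorem 2.1.** Suppose first that $V$ lies in a subspace $\{\ell_1=\ell_2=0\}$, where $\ell_1,\ell_2$ are independent linear forms in homogeneous coordinates. Regard them as affine functions on $\mathbb C^n$ and put
$$h=\ell_1^M\,\overline{\ell_2/\ell_1}\quad(\ell_1\ne0),\qquad h=0\quad(\ell_1=0), \tag{7.1}$$
where $M\ge2$. This function is of class $C^{M-2}$ and is holomorphic on every line which meets the subspace. By the maximum principle on these lines, a holomorphic extension of $h|bD$ would equal $h$ on $D$. Since $h$ is not holomorphic, $V$ is not a test set.

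Otherwise, $V$ contains points $a_1,\dots,a_n$ which span a projective hyperplane $P$. Let $D\in\mathcal G$ and let $f$ extend along each $\mathcal L(a_j)$. Put $X_j(p)=p-a_j$. If $a_j$ is at infinity, let $X_j$ be a constant vector in that direction. These fields form a basis at each point outside $P$. Let $\nu$ be the unit normal to $bD$, and let the dot denote the real scalar product. By Proposition 7.1 and Theorem 2.2, $f$ is CR outside the closed set
$$(P\cap bD)\cup\bigcup_j\{\nu\cdot X_j=0\}. \tag{7.2}$$

The zeros of finite order of a smooth function $g$ are covered by countably many smooth hypersurfaces, given in local coordinates by $\partial^\alpha g=0$, $d\partial^\alpha g\ne0$. By (6.2), this applies to the set $\{\kappa=0\}$. Where $\kappa\ne0$, a nonconstant real affine function vanishes on $bD$ to order at most two, which takes care of $P\cap bD$. Finally, at a zero of $\nu\cdot X_j$ outside $P\cup\{\kappa=0\}$, the vector $X_j$ is tangent and nonzero, so the differential $\xi\mapsto d\nu(\xi)\cdot X_j$ of this function is not zero. Thus Proposition 7.2 applies to (7.2), and $f$ is CR on $bD$. If $bD$ is connected, Bochner's theorem finishes the proof.

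In general, Bochner's theorem extends $f$ from each component of $bD$ through the bounded domain which that component encloses. After subtracting the extension from the outer component, we may assume that $f=0$ there. Let $W$ be the union of the components on which $f\not\equiv0$. By boundary uniqueness, $f$ vanishes on no nonempty open subset of $W$.

Suppose that $W\ne\emptyset$. Choose a line $L$ through $a_1$ which is transversal to $bD$ and meets $W$. Choose a curve $\gamma$ of $L\cap W$ which is not surrounded by another such curve. The exterior side of $\gamma$ lies in $D$. Otherwise it would lie in a bounded component of $\mathbb C^n\setminus\overline D$, whose boundary would contain a curve of $L\cap W$ surrounding $\gamma$. So $\gamma$ is an inner boundary curve of a component of $L\cap D$. The outer boundary curve of this component is not in $W$, so $f$ vanishes on it. Since $f$ extends along $L$, it vanishes on $\gamma$ as well. The same holds for all nearby lines through $a_1$, and their curves fill an open subset of $W$. This contradiction shows that $W$ is empty. ∎

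**Proof of Corollary 2.3.** By (6.3), the smooth functions $F_a$ and $F_b$ have the same differential on $bD$. Let $\Pi$ be a complex two-plane through $a$ and $b$. At each $p\in\Pi\cap bD$ the form $\overline\partial F_a$ vanishes in the directions $p-a$ and $p-b$, and these span $\Pi$ for a dense set of $p$. So $f|(\Pi\cap bD)$ is CR and extends through $\Pi\cap D$. Hence $F_a=F_b$, and together they define a smooth function $F$ on $\overline D$.

We finish as in [A1]. By Forelli's theorem, $F$ is holomorphic near $a$. In coordinates $p=a+\zeta(1,\lambda)$, the functions $\partial F/\partial\overline\lambda_j$ are holomorphic in $\zeta$ and vanish for small $\zeta$. So $F$ is holomorphic on $D$. ∎

## 8. The algebra $\mathcal B$ and the domains $D_\eta$

We turn to Theorem 2.4. Translate so that $a_n=0$. Let $\Delta$ be the unit disc and $S$ the unit sphere in $\mathbb C^n$. Each $u\in C^\infty(S)$ is the sum of its *modes*
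$$u_k(v)=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}v)e^{-ik\theta}\,d\theta\qquad(k\in\mathbb Z).$$
Let $C_+^\infty(S)$ be the algebra of smooth functions with no negative modes. The projection onto it is continuous in $C^\infty(S)$ and preserves polynomials in $v,\overline v$. So the polynomials in $C_+^\infty(S)$ are dense in it. Every smooth real function $u$ is the real part of a function in $C^\infty_+(S)$, namely of $u_0+2\sum_{k>0}u_k$.

For $v\in S$ let $\varphi_v$ be the conformal map of $\Delta$ onto $\{\zeta:\zeta v\in D\}$ with $\varphi_v(0)=0$, $\varphi_v'(0)>0$. It is smooth on $S\times\overline\Delta$, since Green's function depends smoothly on the domain. Put $E(v)=\varphi_v(1)$. By uniqueness of the conformal map, $\varphi_v(\zeta)=\zeta E(\zeta v)$ for $|\zeta|=1$. Thus $E\in C_+^\infty(S)$, and $v\mapsto E(v)v$ is a diffeomorphism of $S$ onto $bD$. We now replace $E$ by a sufficiently close polynomial in $C_+^\infty(S)$.

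For $R>1$ put
$$S_R=\Big\{(v,\tilde v)\in\mathbb C^{2n}:\ \sum v_j\tilde v_j=1,\ |v|<R,\ |\tilde v|<R\Big\}.$$
These sets form a basis of connected neighbourhoods of $S=\{\tilde v=\overline v\}$ in its complexification. The circle acts on $S_R$ by $(e^{i\theta}v,e^{-i\theta}\tilde v)$, so modes are defined there too. Let $\mathcal B$ be the Banach algebra of holomorphic functions on $S_R$ with
$$\|u\|=\sum_k\sup_{S_R}|u_k|<\infty,$$
and let $\mathcal B_+$ be the subalgebra of those with no negative modes. We identify these functions with their restrictions to $S$. The inclusion $\mathcal B\subset C^\infty(S)$ is continuous. Conjugation on $S$ is an isometry of $\mathcal B$ which reverses the signs of the modes. The Laurent series of $\zeta\mapsto u(\zeta v,\tilde v/\zeta)$ gives two facts:

(8.1) If $u$ is bounded and holomorphic on $S_{R^2}$, then $\|u\|\le C_R\sup|u|$.

(8.2) If $u\in\mathcal B_+$, then $\sum u_k(v)\zeta^k$ is smooth on $S\times R\Delta$.

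Let $\mathcal U$ be a small ball about $0$ in $\mathcal B_+$. For $\eta\in\mathcal U$ the map
$$\Gamma_\eta(v)=(E(v)+\eta(v))\,v$$
is a real-analytic embedding of $S$. Its image bounds a strongly convex domain $D_\eta$ which is close to $D$ and contains the points $a_j$. By the argument principle, $\zeta\mapsto\zeta(E+\eta)(\zeta v)$ extends from $b\Delta$ to a conformal map $\varphi_{\eta,v}$ of $\Delta$ onto the section $\{\zeta:\zeta v\in D_\eta\}$, and $\varphi_{\eta,v}(0)=0$. The number $R$ and the radius of $\mathcal U$ will be fixed in the next section.

## 9. Exceptional domains

**Proposition 9.1.** *Let $G$ be real-analytic near $\Gamma_0(S)$, and suppose that $\partial G(\zeta v)/\partial\overline\zeta\ne0$ there for $v\in S$. If $R$ is close enough to $1$ and $\mathcal U$ is small enough, then for $\eta$ in a dense subset of $\mathcal U$ there is an $N$ such that, for every $v\in S$, the function $\zeta^NG(\zeta v)$ extends holomorphically from the boundary of the section $\{\zeta:\zeta v\in D_\eta\}$.*

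**Proof.** Since $\varphi_{\eta,v}(0)=0$, it is enough to arrange that $\mathcal N(\eta)=G\circ\Gamma_\eta$ has no modes below $-N$. For small $s\in\mathbb C$ expand
$$G((E(v)+s)v)=\sum G_{jk}(v)s^j\overline s^k.$$
By (8.1), $\|G_{jk}\|\le C^{j+k+1}$ if $R$ is close to $1$. So $\mathcal N$ is a smooth map from a small ball $\mathcal U$ to $\mathcal B$. Its derivative at $\eta$ has the form $\eta'\mapsto\alpha\eta'+\beta\overline{\eta'}$ with $\alpha,\beta\in\mathcal B$.

At $\eta=0$ we have $\beta=G_{01}$, which has no zeros on $S$. Since $S$ is simply connected, $G_{01}$ has a real-analytic logarithm. Hence, if $R$ is close to $1$ and $\mathcal U$ is small, $\beta$ has a logarithm in $\mathcal B$ for every $\eta\in\mathcal U$.

Fix $\eta\in\mathcal U$. Splitting this logarithm, write $\beta=\beta_+\beta_-$, where $\beta_+^{\pm1}$ have no negative modes and $\beta_-^{\pm1}$ have no positive modes. Let $P_N$ be the projection onto the modes below $-N$. On $P_N\mathcal B$ the operator $u\mapsto P_N(\beta u)$ has the right inverse
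$$K_Nu=\beta_-^{-1}P_N(\beta_+^{-1}u),$$
whose norm is bounded independently of $N$. For small $u\in P_N\mathcal B$ we have $\overline u\in\mathcal B_+$ and
$$\mathcal N(\eta+\overline u)=\mathcal N(\eta)+\beta u+\alpha\overline u+\mathcal R(u),$$
where $\mathcal R(0)=0$ and $\|\mathcal R(u)-\mathcal R(u')\|\le C(\|u\|+\|u'\|)\|u-u'\|$. So $P_N\mathcal N(\eta+\overline u)=0$ provided that
$$u=-K_NP_N\big(\mathcal N(\eta)+\alpha\overline u+\mathcal R(u)\big). \tag{9.1}$$

Since $\overline u\in\mathcal B_+$, we have $\|P_N(\alpha\overline u)\|\le\|P_N\alpha\|\,\|u\|$. Both $\|P_N\alpha\|$ and $\|P_N\mathcal N(\eta)\|$ tend to zero as $N\to\infty$. So for each small $\epsilon>0$ and all large $N$, the right side of (9.1) is a contraction of the ball $\|u\|\le\epsilon$ in $P_N\mathcal B$. Its fixed point gives the required element $\eta+\overline u$ within distance $\epsilon$ of $\eta$. ∎

We apply this to $n$ functions. The first is $G_0(p)=|p|^{-2}$, which clearly satisfies the hypothesis. Next, let $a$ be one of $a_1,\dots,a_{n-1}$. Choose unitary coordinates in which $a=(-c,0,\dots,0)$, $c>0$, and write $p-a=(z,w)\in\mathbb C\times\mathbb C^{n-1}$. Put
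$$\Psi(p)=\frac{\overline z\,(|w|^2+i|z|^2)}{(|z|^2+|w|^2)^3},\qquad G_a(p)=|p|^2\,\Psi(p).$$
This choice is adapted from the totally real embedding of the three-sphere found by Ahern and Rudin [AR]. With $s=|z|^2$ and $t=|w|^2$,
$$\frac{\partial\Psi}{\partial\overline z}=\frac{t(t-2s)+is(2t-s)}{(s+t)^4}\ne0\qquad(p\ne a). \tag{9.2}$$
The function $\Psi$ is homogeneous of degree $-2$ in $(z,w)$ and of degree $-1$ in $(\overline z,\overline w)$. So Euler's identity gives
$$\frac{\partial}{\partial\overline\zeta}G_a(\zeta v)=\zeta\Big(\Psi+\sum\overline p_j\frac{\partial\Psi}{\partial\overline p_j}\Big)=-c\,\zeta\,\frac{\partial\Psi}{\partial\overline z}\ne0\qquad(\zeta v\ne0,a). \tag{9.3}$$
Fix $R$ and $\mathcal U$ so that Proposition 9.1 holds for $G_0$ and for all the functions $G_a$.

**Proof of Theorem 2.4 (b).** Let $\eta$ and $N$ be given by Proposition 9.1 for $G_a$. Let $\ell\ne0$ be a linear form with $\ell(a)=0$, let $M\ge N+2$, and put
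$$h=\ell^M\,\overline\ell\,\Psi. \tag{9.4}$$
This function is real-analytic on $\mathbb C^n\setminus\{a\}$. For $v\in S$,
$$h(a+\zeta v)=\zeta^{M-2}h(a+v),\qquad h(\zeta v)=\ell(v)^M\,\overline{\ell(v)}\,\zeta^{M-1}G_a(\zeta v). \tag{9.5}$$
So $h|bD_\eta$ extends along $\mathcal L(a)$ and along $\mathcal L(0)$. By the first formula, a holomorphic extension through $D_\eta$ would equal $h$ on $D_\eta\setminus\{a\}$. But $h$ is not holomorphic, by (9.2). Taking $a=a_1$ gives (b). ∎

**Proof of Theorem 2.4 (c).** Let $\eta$ and $N$ be given by Proposition 9.1 for $G_0$. Choose linear forms $\ell\ne0$ and $\mu$ with $\ell(a_j)=0$ and $\mu(a_j)=1$ for $j<n$. Take the function (7.1) with $\ell_1=\ell$, $\ell_2=1-\mu$ and $M\ge\max(N,k+2)$. As in Section 7, it extends along $\mathcal L(a_j)$ for $j<n$, but not through $D_\eta$. On a line $p=\zeta v$ it is a constant multiple of $\zeta^{M+1}G_0(\zeta v)-\overline{\mu(v)}\zeta^M$. So it also extends along $\mathcal L(0)$. ∎

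## 10. Perturbing an exceptional domain and the completion of the proof

It remains to prove (a). Fix $a\in\{a_1,\dots,a_{n-1}\}$ and a complex two-plane $\Pi$ through $0$ and $a$. Let $p_1,p_2$ be unitary coordinates on $\Pi$ with $p_2(a)=0$. Put $\ell=p_2$, $S'=S\cap\Pi$ and $\Sigma_\eta=bD_\eta\cap\Pi=\Gamma_\eta(S')$. For continuous $f$ and smooth $u$ on $\Sigma_\eta$ let
$$I_\eta(f,u)=\int_{\Sigma_\eta}f\,du\wedge dp_1\wedge dp_2 .$$
There is a constant $C_0$, independent of $\eta\in\mathcal U$, such that
$$|I_\eta(f,u)|\le C_0\max|f|\;\|u\circ\Gamma_\eta\|_{C^1(S')}. \tag{10.1}$$

**Proposition 10.1.** *Let $o\in D_\eta\cap\Pi$ and let $f$ extend along $\mathcal L(o)$. Suppose that $u(o+\zeta v)$ is smooth in $(v,\zeta)$ for $v\in S'$, $o+\zeta v\in\overline D_\eta$, and is holomorphic in $\zeta$. Its value at $\zeta=0$ may depend on $v$. Then $I_\eta(f,u)=0$.*

**Proof.** Outside one line use the coordinates $p=o+(\zeta,\lambda\zeta)$. Then
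$$du\wedge dp_1\wedge dp_2=\zeta\,u_{\overline\lambda}\;d\overline\lambda\wedge d\zeta\wedge d\lambda,$$
and $u_{\overline\lambda}$ is holomorphic in $\zeta$. As in [G1, Section 8], integrate first over the boundary of each section and apply Cauchy's theorem. ∎

**Proposition 10.2.** *Let $\chi\in C_c^\infty(\Pi\setminus\{\ell=0\})$ and $\delta>0$. For all $\eta$ in an open dense subset of $\mathcal U$ the following holds: if $f\in C(bD_\eta)$ extends along $\mathcal L(a)$ and $\mathcal L(0)$ and $|f|\le1$, then $|I_\eta(f,\chi)|\le\delta$.*

**Proof.** Let $\eta_0$ belong to the dense set which Proposition 9.1 gives for $G_a$. It is enough to find, arbitrarily close to $\eta_0$, a nonempty open set of parameters with the stated property. Write $\Gamma=\Gamma_{\eta_0}$ and $\Sigma=\Sigma_{\eta_0}$, and put $\epsilon=\delta/(3C_0)$.

*An identity on nearby domains.* Let $h$ be the function (9.4), and let $H$ be the extension of $h|bD_{\eta_0}$ along the lines through $0$. Apply (8.2) to $h\circ\Gamma\in\mathcal B_+$ and to $E+\eta_0$. The maps $\varphi_{\eta_0,v}$ are then conformal on a fixed disc larger than $\Delta$. It follows that $H(\zeta v)$ is smooth in $(v,\zeta)$ and holomorphic in $\zeta$ for $\zeta v$ in a neighbourhood of $\overline D_{\eta_0}$.

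So for all $\eta$ near $\eta_0$, Proposition 10.1 applies to $\ell^mh$ with $o=a$ and to $\ell^mH$ with $o=0$. For every $f$ as in the statement we get
$$I_\eta\big(f,\ell^m(h-H)\big)=0\qquad(m\ge0). \tag{10.2}$$
Near $\Sigma$ write $h-H=\rho q$, where $\rho$ is a defining function of $D_{\eta_0}$ and $q$ is smooth. Differentiate in $\overline\zeta$ along the lines through $0$. By (9.3) and (9.5), $q$ has no zeros on $\Sigma\setminus\{\ell=0\}$.

*The choice of a normal velocity.* On $\Sigma$ define the smooth real function $\phi=2\operatorname{Re}(\chi/(\ell^mq))$. Then
$$(\ell^mq\phi)\circ\Gamma=\chi\circ\Gamma+\sigma,\qquad\sigma=\Big(\overline\chi\,\frac q{\overline q}\,\Big(\frac\ell{\overline\ell}\Big)^m\Big)\circ\Gamma. \tag{10.3}$$
The $k$-th mode of $\sigma$ is an oscillatory integral with a fixed smooth amplitude and with phase
$$2m\arg\big(v_2\,\varphi_{\eta_0,v}(e^{i\theta})\big)-k\theta.$$
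The sections are convex and contain $0$, so $\partial_\theta\arg\varphi_{\eta_0,v}(e^{i\theta})$ has a positive lower bound. Hence for $k<0$ the $\theta$-derivative of the phase is at least a constant times $m+|k|$, while its higher derivatives are $O(m)$. Repeated integration by parts gives $\|\sigma_k\|_{C^1}=O((m+|k|)^{-j})$ for every $j$. We fix $m$ so large that $\|\sigma-\sigma_+\|_{C^1}<\epsilon$, where $\sigma_+=\sum_{k\ge0}\sigma_k$.

*Realizing the velocity.* For $\eta'\in\mathcal B_+$ and real $t\to0$,
$$t^{-1}\rho\circ\Gamma_{\eta_0+t\eta'}\to2\operatorname{Re}(\gamma\eta')\ \text{ in }C^1(S'),\qquad\gamma(v)=\sum v_j\frac{\partial\rho}{\partial p_j}(\Gamma(v)). \tag{10.4}$$
By transversality $\gamma$ has no zeros, so it has a smooth argument on the three-sphere $S'$. Choose $g\in C_+^\infty(S')$ with $\operatorname{Im}g=\arg\gamma$, so that $\gamma e^{-g}>0$. Then choose $g'\in C_+^\infty(S')$ with $2\gamma e^{-g}\operatorname{Re}g'=\phi\circ\Gamma$. Approximate $e^{-g}g'$ by a polynomial with no negative modes. This polynomial is an element $\eta'\in\mathcal B_+$, and we can arrange that
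$$\big\|\big((\ell^mq)\circ\Gamma\big)\,\big(2\operatorname{Re}(\gamma\eta')-\phi\circ\Gamma\big)\big\|_{C^1(S')}<\epsilon.$$

Together with (10.3) and (10.4), this gives, for small $t>0$ and $\eta=\eta_0+t\eta'$,
$$\big\|t^{-1}\big(\ell^m(h-H)\big)\circ\Gamma_\eta-\chi\circ\Gamma_\eta-\sigma_+\big\|_{C^1(S')}<3\epsilon. \tag{10.5}$$
For fixed $t$ this inequality persists for all nearby $\eta$. The function $\sigma_+\circ\Gamma_\eta^{-1}$ extends smoothly and holomorphically along the lines through $0$ in $\Pi$. So $I_\eta(f,\sigma_+\circ\Gamma_\eta^{-1})=0$ by Proposition 10.1. Now (10.1), (10.2) and (10.5) give $|I_\eta(f,\chi)|\le3C_0\epsilon=\delta$. ∎

**Proof of Theorem 2.4 (a).** For each $j<n$ choose a countable dense set of two-planes through $0$ and $a_j$, and for each plane a countable dense set of functions $\chi$. Let $\eta$ belong to all the corresponding open dense sets of Proposition 10.2, with $\delta=1,\frac12,\frac13,\dots$. These $\eta$ form a residual subset of $\mathcal U$.

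Let $f\in C(bD_\eta)$ extend along each $\mathcal L(a_j)$. For each chosen plane $\Pi$, the function $f|\Sigma_\eta$ is CR outside the curve $\ell=0$. By Proposition 7.2 and Bochner's theorem it extends holomorphically through $D_\eta\cap\Pi$. So $F_{a_j}=F_0$ on the chosen planes through $0$ and $a_j$, and by continuity on $\overline D_\eta\setminus\{0,a_j\}$.

Thus $F_0$ is holomorphic along the lines through each of $a_1,\dots,a_n$. Outside the hyperplane through these points, the directions of these lines span $\mathbb C^n$, so $F_0$ is holomorphic there. It is bounded, so it extends holomorphically across the hyperplane. This is the required extension of $f$. ∎

## 11. Remarks

Agranovsky [A1, Section 5] conjectured that for every smoothly bounded domain $D$, any $n+1$ affinely independent points of $\overline D$ form a test set. By Theorem 2.1 this is true for a generic domain, with one point to spare. For arbitrary domains it is false, as the following example shows.

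On the boundary of the unit ball $\mathbb B$ take a smooth real function $g\not\equiv0$ which depends only on $|z_1|$ and vanishes on an open set. It is constant on $L\cap b\mathbb B$ whenever $L$ passes through $0$ or is parallel to a coordinate axis. After a suitable automorphism of $\mathbb B$, these become the lines through $n+1$ affinely independent finite points, $n$ of which lie outside $\overline{\mathbb B}$.

Attach thin tubes to $\mathbb B$, away from $\operatorname{supp}g$, to get a smoothly bounded domain $D\supset\mathbb B$ which contains all these points and coincides with $\mathbb B$ near $\operatorname{supp}g$. Let $f=g$ on $\operatorname{supp}g$ and $f=0$ on the rest of $bD$. If one of our lines $L$ meets $\{f\ne0\}$, then $L\cap\overline{\mathbb B}$ is open and closed in $L\cap\overline D$. So $f$ extends along each of these lines as a locally constant function. Being real and nonconstant, $f$ does not extend through $D$.

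We do not know whether Agranovsky's conjecture holds for every convex domain. Also, the residual set in Theorem 2.4 (a) depends on the points $a_j$, and we do not know whether there is a domain in $\mathbb C^2$ with real-analytic boundary for which every pair of points is a test set.

## References

[A1] M. L. Agranovsky: Holomorphic extension from the unit sphere in $\mathbb C^n$ into complex lines passing through a finite set. arXiv:0910.3592

[A2] M. L. Agranovsky: Boundary Forelli theorem for the sphere in $\mathbb C^n$ and $n+1$ bundles of complex lines. arXiv:1003.6125

[AR] P. Ahern and W. Rudin: Totally real embeddings of $S^3$ in $\mathbb C^3$. Proc. Amer. Math. Soc. 94 (1985) 460–462

[AS] M. L. Agranovsky and A. M. Semenov: Boundary analogues of the Hartogs theorem. Siberian Math. J. 32 (1991) 137–139

[B] L. Baracco: Separate holomorphic extension along lines and holomorphic extension from the sphere to the ball. Amer. J. Math. 135 (2013); arXiv:1003.4705

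[D] T.-C. Dinh: Conjecture de Globevnik–Stout et théorème de Morera pour une chaîne holomorphe. arXiv:math/9804079

[G1] J. Globevnik: Analyticity on translates of a Jordan curve. Trans. Amer. Math. Soc. 359 (2007) 5555–5565

[G2] J. Globevnik: Small families of complex lines for testing holomorphic extendibility. Amer. J. Math. 134 (2012); arXiv:0911.5088

[G3] J. Globevnik: Meromorphic extensions from small families of circles and holomorphic extensions from spheres. Trans. Amer. Math. Soc. 364 (2012); arXiv:1101.0136

[Gu] B. Gustafsson: Quadrature identities and the Schottky double. Acta Appl. Math. 1 (1983) 209–240

[JT] H. Jacobowitz and F. Treves: Nowhere solvable homogeneous partial differential equations. Bull. Amer. Math. Soc. 8 (1983) 467–469

[K] A. M. Kytmanov: The Bochner–Martinelli Integral and Its Applications. Birkhäuser, 1995

[KM] A. M. Kytmanov and S. G. Myslivets: Holomorphic extension of functions along finite families of complex straight lines in an $n$-circular domain. Siberian Math. J. 57 (2016) 618–631

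[L1] M. G. Lawrence: Hartogs' separate analyticity theorem for CR functions. Internat. J. Math. 18 (2007)

[L2] M. G. Lawrence: The $L^p$ CR Hartogs separate analyticity theorem for convex domains. Math. Z. 288 (2018); arXiv:1510.07812

[N] L. Nirenberg: On a question of Hans Lewy. Russian Math. Surveys 29 (1974) 251–262

[R] W. Rudin: Function Theory in the Unit Ball of $\mathbb C^n$. Springer, 1980

[S] E. L. Stout: The boundary values of holomorphic functions of several complex variables. Duke Math. J. 44 (1977) 105–108

[T] A. Tumanov: Testing analyticity on circles. Amer. J. Math. 129 (2007) 785–790
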